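# Sharp asymptotics for the threshold metric dimension of random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of sensors with measuring radius $k$ resolves a graph if their readings identify every vertex. The least size of such a set is the threshold-$k$ metric dimension $\mathrm{Tmd}_k$, and $k=\infty$ gives the classical metric dimension. We determine $\mathrm{Tmd}_k$ of the random $d$-regular graph up to a factor $1+o(1)$, for every fixed $d\ge3$ and every radius tending to infinity, including $k=\infty$. While a ball of radius $k$ has $N_k=o(n)$ vertices, the answer is $n\log N_k/N_k$. For larger radii it is a multiple of $\log n$, with a coefficient given by a variational problem on the regular tree. For the classical metric dimension this coefficient is a continuous periodic function of $\log n$. When $d$ is large, this function is not constant, and independently placed sensors can be asymptotically suboptimal.

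## 1. Introduction

Suppose that an infection starts at an unknown vertex of a network, and that certain vertices, the *sensors*, report their distance from the source. The least number of sensors that always identifies the source is the *metric dimension* of Slater [18] and Harary and Melter [12]. If a sensor only reports distances up to $k$, one obtains the *threshold-$k$ metric dimension* $\mathrm{Tmd}_k$; see [3, 19].

Bartha, Komjáthy and Raes [3] found the least value of $\mathrm{Tmd}_k$ among trees of a given size, and proposed studying the parameter on random graph models. We do so for the random $d$-regular graph $G_{n,d}$. For its metric dimension, the best bound we know of in the literature is $O(\log^2n)$, due to Mathieu and Zhou [16].

Throughout, $d\ge3$ is fixed, $b=d-1$, and
$$N_k=\frac{db^k-2}{d-2}$$
is the size of a ball of radius $k$ in the $d$-regular tree.

**Theorem 1.1 (Threshold metric dimension of random regular graphs).** *Let $n\to\infty$ along a sequence with $dn$ even, and let $k=k(n)\in\mathbb N\cup\{\infty\}$.*

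*(i) If $k\to\infty$ and $N_k=o(n)$, then*
$$\frac{\mathrm{Tmd}_k(G_{n,d})}{n\log N_k/N_k}\longrightarrow1\quad\text{in probability}.$$

*(ii) If there are integers $\ell=\ell(n)$ with $N_\ell/n\to\theta\in(0,\infty)$ and $k-\ell\to\kappa\in\mathbb Z\cup\{\infty\}$, then*
$$\frac{\mathrm{Tmd}_k(G_{n,d})}{\log n}\longrightarrow\frac1{h(\theta,\kappa)}\quad\text{in probability},$$
*where $h(\theta,\kappa)\in(0,\infty)$ is given in Definition 2.3.*

When $k\to\infty$, every subsequence has a further subsequence covered by (i) or (ii). The theorem therefore describes all growing radii.

Most of the work goes into the lower bound in (ii). One would like to show that scattering the sensors independently is optimal, but this is false in general: adjacent pairs of sensors can do better (Proposition 2.6). We must therefore control every possible arrangement, including dense groups of sensors and sensors placed around cycles. We do this by cutting an arbitrary arrangement into tree-like clusters, in a way that almost preserves the probability that two vertices give the same readings.

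### 1.1. Related work and open questions

*Erdős–Rényi graphs.* Bollobás, Mitsche and Prałat [5] studied the metric dimension of $G(n,p)$ for $np\gg\log^5n$. Where it is of order $\log n$, they found the constant and showed that random sensors attain it. Our Step A follows their plan of showing that each fixed sensor set fails with overwhelming probability. Díaz, Hartle and Moore [8] reached average degree $c\log n$, $c>1$, with an entropy lower bound that leaves a gap to the upper bound. Proposition 2.5 uses subadditivity of entropy in the same way.

*Random regular graphs and random trees.* The bound of [16] arose in the study of graph reconstruction. Identifying codes and distance-$k$ dominating sets of $G_{n,d}$ are treated in [10] and [9]. The lower bound in Theorem 1.1(i) is a large-radius analogue of the domination bound in [2]. Limit theorems for the metric dimension of random trees appear in [15, 17].

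*Distances.* The limit law of one typical distance in the configuration model is known [13]. The random field in Definition 2.2 is a discrete form of the distance function behind the ideal Poisson–Voronoi tessellation of a regular tree [4, 7]. We need no results from these papers.

*Algorithmic aspects.* The computation of $\mathrm{Tmd}_k$ on trees, also raised in [3], is studied in [11].

*Open questions.* We have no closed form for $h$, and we do not know whether independent sensors are optimal for $d=3$. Bounded $k$ and irregular degree sequences are not treated here.

Section 2 defines $h$ and states the remaining results. Section 3 develops the approximation of distances. Sections 4, 5 and 6 contain the three steps of the proof of Theorem 1.1(ii). Section 7 studies $h$, and Section 8 proves Theorem 1.1(i).

## 2. Model and results

We use the configuration model $G$, a uniform perfect matching of $dn$ labelled half-edges, $d$ at each vertex. It is simple with probability bounded away from zero, and conditionally on this it is $G_{n,d}$ [6]. So statements that hold with high probability (whp) for $G$ also hold for $G_{n,d}$.

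Let $\mathbb T$ be the $d$-regular tree. For a subgraph $\Gamma$ of $G$ or $\mathbb T$, let $|\Gamma|$ be its number of vertices. Let $\partial\Gamma$ be the set of half-edges at vertices of $\Gamma$ that are not used by edges of $\Gamma$. Distances from a half-edge are measured from its vertex. Logarithms are natural, and $\wedge$ denotes the minimum.

**Definition 2.1.** A vertex $s$ *measures* $u$ if $\mathrm{dist}(s,u)\le k$. It *resolves* $u,v$ if $\mathrm{dist}(s,u)\wedge(k+1)\ne\mathrm{dist}(s,v)\wedge(k+1)$. A set $S$ is *threshold-$k$ resolving* if every vertex is measured, and every pair of distinct vertices is resolved, by some member of $S$. The least size of such a set is $\mathrm{Tmd}_k$.

**Definition 2.2 (The distance field).** Let $\mathcal G(\lambda)$ be the law on $\mathbb Z$ with $\mathbb P(X>i)=\exp(-\lambda b^i)$, and let $p_\lambda$ be its mass function. For $\lambda=0$ put $X=\infty$. The *field of intensity $\lambda$* on a finite subtree $P\subset\mathbb T$ is
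$$f(x)=\min_{e\in\partial P}\big(X_e+\mathrm{dist}(e,x)\big),$$
where the $X_e$ are independent with law $\mathcal G(\lambda/d)$.

For independent $X_i\sim\mathcal G(\lambda_i)$ and integers $a_i$,
$$\min_i(X_i+a_i)\sim\mathcal G\Big(\sum_i\lambda_ib^{-a_i}\Big).\tag{1}$$
Hence enlarging $P$ does not change the law of the field on the old vertices, and $f(x)\sim\mathcal G(\lambda)$. The field of intensity $\theta$ models the distances from a random vertex of $G$, shifted by $\ell$.

Two possible sources at distance $j$ are described by the weights
$$\tau_j=1-\frac{1}{d\,b^{\lfloor(j-1)/2\rfloor}},\qquad\zeta_j=\frac{d-2}{d\,b^{j/2}}\,\mathbf 1\{j\text{ even}\},\qquad\tau_\infty=1,\quad\zeta_\infty=0.$$
On a large sphere of $\mathbb T$ around the first source, $\tau_j$ is the proportion of vertices closer to it than to the second, and $\zeta_j$ is the proportion equidistant from both. Note that $\tau_j\ge2/3$ and $\tau_j+\zeta_j\le1$.

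**Definition 2.3 (Patterns and their rate).** A *cluster* is a finite nonempty set $C\subset V(\mathbb T)$. Let $f,f',f''$ be independent fields of intensities $\tau_j\theta,\tau_j\theta,\zeta_j\theta$, and put
$$c_j(C)=\mathbb P\big(f\wedge f''\wedge(\kappa+1)=f'\wedge f''\wedge(\kappa+1)\text{ on }C\big).$$
A *pattern* $\sigma$ is a finite nonempty list of clusters. Set $|\sigma|=\sum_{C\in\sigma}|C|$ and $c_j(\sigma)=\prod_{C\in\sigma}c_j(C)$, and define
$$I(\sigma)=\min\Big\{\frac12\log\frac1{c_\infty(\sigma)},\ \inf_{1\le j<\infty}\log\frac1{c_j(\sigma)}\Big\},\qquad h(\theta,\kappa)=\sup_\sigma\frac{I(\sigma)}{|\sigma|}.$$

The factor $1/2$ appears because $G$ has order $n^2$ distant pairs, but only order $n$ pairs at each fixed distance.

**Corollary 2.4 (Metric dimension).** *There is a continuous, positive, $1$-periodic function $\varphi_d$ such that whp*
$$\mathrm{Tmd}_\infty(G_{n,d})=\big(\varphi_d(\log_bn)+o(1)\big)\log n.$$
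*Moreover, $\max\varphi_d/\min\varphi_d\to\infty$ as $d\to\infty$.*

Let $(q_i)$ be the law of $X\wedge(\kappa+1)$ for $X\sim\mathcal G(\theta)$, and put
$$Q=\sum_iq_i^2,\qquad H_2=-\log Q,\qquad H_1=-\sum_iq_i\log q_i.$$

**Proposition 2.5.** *For all $d,\theta,\kappa$ we have $H_2/2\le h(\theta,\kappa)\le H_1/2$.*

Evaluated numerically, these bounds place $\varphi_3$ between about $1.02$ and $1.13$.

**Proposition 2.6 (Independent sensors).** *In the setting of Theorem 1.1(ii), for every $\varepsilon\in(0,1)$, whp $\lfloor(2-\varepsilon)\log n/H_2\rfloor$ independent uniform vertices are not threshold-$k$ resolving. For all large $d$, at $(\theta,\kappa)=(1,\infty)$ we have $h>H_2/2$. In that case independent placement loses a constant factor.*

### 2.1. Discussion and methodology

In a dense random graph, the distances to different sensors are almost independent. At bounded degree, nearby sensors are strongly dependent. The quantity $-\log c_\infty$ is a Rényi entropy, which is not subadditive, so this dependence can help. That is why $h$ is a supremum over patterns.

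*Methodology, sketch of proof.* Our main tool approximates the distances between two small subgraphs by an *ideal model* built from independent variables. Its error is multiplicative, so it applies to events of polynomially small probability.

*Step A.* If two vertices are likely enough to give equal readings in the ideal model of a sensor set, then that set resolves $G$ with probability at most about $\exp(-\log^4n)$. This survives a union bound over all sensor sets.

*Step B.* We add to an arbitrary sensor set the short paths between its members, and cut the resulting graph into trees. The cuts cost little, so the set is essentially no better than some pattern. With Step A this gives the lower bound.

*Step C.* Copies of a nearly optimal pattern, planted at random, give the matching upper bound.

## 3. Preliminaries: Distances from a small subgraph

In Sections 3–7 we are in the setting of Theorem 1.1(ii), although Section 3.2 does not use this. Put $\theta_n=db^\ell/((d-2)n)$ and $\kappa_n=k-\ell$, so that $\theta_n\to\theta$ and $\kappa_n\to\kappa$.

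### 3.1. The ideal model

If $E$ is exponential with rate $\lambda$, then $\lceil\log_bE\rceil\sim\mathcal G(\lambda)$. Thus independent $X\sim\mathcal G(\lambda)$ and $X'\sim\mathcal G(\lambda')$ satisfy $\mathbb P(X'<X)\le\lambda'/(\lambda+\lambda')$. Directly from the definition,
$$p_{a\lambda}(i)\le a\,p_\lambda(i)\quad(a\ge1),\qquad\mathbb P(|X|>W)=O(b^{-W}),\tag{2}$$
the latter uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

**Claim 3.1.** *Uniformly in $j$ and in clusters $C$ with $|C|\le K$:*

*(i) $c_j(C)\ge\exp(-O(K^2))$;*

*(ii) $|c_j(C)-c_\infty(C)|\le4K(1-\tau_j)$;*

*(iii) for fixed $K$, replacing $(\theta,\kappa)$ by $(\theta_n,\kappa_n)$ changes $c_j(C)$ by $o(1)$.*

*Proof.* By (2), for some $W=O(K)$ the field $f$ lies in $[-W,W]$ on $C$ with probability at least $1/2$. Cauchy–Schwarz gives $\mathbb P(f=f'\text{ on }C)\ge\frac14(2W+1)^{-K}$, which proves (i).

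We can raise the intensity of a field by taking its minimum with an independent field. Raising $f$ and $f'$ to intensity $\theta$ changes them on $C$ with probability at most $2K(1-\tau_j)$. After that, $f''$ is below one of them somewhere on $C$ with probability at most $2K\zeta_j$. This proves (ii). The same coupling and (2) prove (iii). ∎

**Definition 3.2 (Layers and ideal distances).** For a family $A=(A_g)_{g\in\partial\Gamma}$, write $F_A(x)=\min_g(A_g+\mathrm{dist}_\Gamma(g,x))$. The *$j$-layers* on $\Gamma$ are three such families $A,A',Z$, with all entries independent, of laws $\mathcal G(\tau_j\theta_n/d)$, $\mathcal G(\tau_j\theta_n/d)$ and $\mathcal G(\zeta_j\theta_n/d)$. They *tie* at $x$ if
$$F_A(x)\wedge F_Z(x)\wedge(\kappa_n+1)=F_{A'}(x)\wedge F_Z(x)\wedge(\kappa_n+1).$$
For two subgraphs $\Gamma,P$, let $X=(X_{g,e})_{g\in\partial\Gamma,\,e\in\partial P}$ have independent $\mathcal G(\theta_n/d^2)$ entries. The *ideal distance* between $x\in\Gamma$ and $y\in P$ is
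$$D_X(x,y)=\min_{g,e}\big(\mathrm{dist}_\Gamma(x,g)+X_{g,e}+\mathrm{dist}_P(e,y)\big).$$

This definition is symmetric in $\Gamma$ and $P$. By a *path of length $\infty$* we mean two isolated vertices.

**Claim 3.3.** *Let $P$ be a path of length $j\le\infty$ with ends $u,v$. Split $\partial P$ into the half-edges closer to $u$, closer to $v$, and equidistant. Let $A_g,A'_g,Z_g$ be the minima of $X_{g,e}+\mathrm{dist}_P(e,\{u,v\})$ over these three groups. Then $A,A',Z$ are $j$-layers, and they tie at $x$ exactly when*
$$D_X(x,u)\wedge(\kappa_n+1)=D_X(x,v)\wedge(\kappa_n+1).$$

*Proof.* The sums of $b^{-\mathrm{dist}_P(e,\{u,v\})}$ over the three groups are $d\tau_j$, $d\tau_j$ and $d\zeta_j$, so (1) gives the laws. The smaller of the two ideal distances is $(F_A\wedge F_{A'}\wedge F_Z)(x)$. It equals $D_X(x,u)$ exactly when it equals $(F_A\wedge F_Z)(x)$, and likewise for $v$ and $A'$. The equivalence follows. ∎

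### 3.2. Growth around a subgraph

**Definition 3.4 (Ears and closed subgraphs).** An *ear* of $\Gamma\subset G$ is a walk $v_0,\dots,v_q$ along distinct edges outside $\Gamma$ such that $v_0\in\Gamma$, the vertices $v_1,\dots,v_{q-1}$ are distinct and outside $\Gamma$, and $v_q$ is in $\Gamma$ or is one of $v_1,\dots,v_{q-1}$. The subgraph is *$R$-closed* if it has no ear of length at most $R$.

Condition on $\Gamma\subset G$ and explore breadth-first for $r$ stages. Stage $a$ reveals, one by one, the partners of the unmatched half-edges at distance $a-1$ from $\Gamma$. A step that reaches an already discovered vertex is a *clash*. If stage $a$ has $C_a$ clashes, the *defect* is
$$\eta=\sum_{a\le r}C_ab^{-a}.$$
A clash in stage $a$ yields an ear of length at most $2a$. So an $R$-closed subgraph has no clash up to stage $R/2$.

Suppose that $\Gamma$ is $2$-closed. The breadth-first forest has one *branch* for each $g\in\partial\Gamma$. We regard it as part of a complete $b$-ary tree, with $b^{a-1}$ positions at depth $a$.

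For each endpoint of a clash, take its $w$-th ancestor in the branch, or the top of the branch if there is none. Discard that vertex and all positions below it. The remaining positions are *$w$-clean*. They are all occupied. No ancestor of a $w$-clean vertex, including itself, has a clash endpoint within $w$ generations at or below it. Endpoints of a clash in stage $a'$ have depth at least $a'-1$, so
$$\#\{\text{positions at depth }a\text{ that are not }w\text{-clean}\}\le2\eta\,b^{a+w+1}.\tag{3}$$

**Lemma 3.5 (The defect is small).** *Condition on $\Gamma\subset G$, and let $|\Gamma|b^r=o(n)$.*

*(i) Let $|\Gamma|\le\log n$ and $R\le\log\log n$. With probability $1-o(n^{-2})$, either $\Gamma$ is not $R$-closed or $\eta=O(b^{-R/2}+|\Gamma|^2b^r/n)$.*

*(ii) Let $|\Gamma|\le\log^2n$. With probability at least $1-\exp(-\log^4n)$, either $\Gamma$ is not $R$-closed or $\eta=O\big((b^{-R/2}+b^r/n)\log^4n\big)$.*

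*Proof.* Stage $a$ has $O(|\Gamma|b^a)$ steps, and each is a clash with conditional probability $O(|\Gamma|b^a/n)$. By the Chernoff bound [14], for $\Lambda\ge1$ we have $C_a=O(|\Gamma|^2b^{2a}/n+\Lambda)$ except with probability $e^{-\Lambda}$. Taking $\Lambda=2\log^4n$ and summing over $a>R/2$ gives (ii).

For (i), take $\Lambda=3\log n$ in the stages $a>\frac15\log_bn$. The earlier stages contain four or more clashes with probability at most $n^{-12/5+o(1)}$. So the defect is at most $3b^{-R/2}+O(|\Gamma|^2b^r/n+n^{-1/5}\log n)$. ∎

### 3.3. Probes

To *plant* a rooted subtree $P\subset\mathbb T$, send its root to a uniform vertex of $G$. Then send the children of each vertex along the half-edges of its image, in order of their labels, skipping the half-edge by which that image was entered.

**Lemma 3.6 (Probes).** *Fix $\delta\in(0,1/4)$ and let $r=\lfloor(1-\delta)\log_bn\rfloor$. Let $|\Gamma|,|P|\le\log^2n$ and $1\le J=o(\log n)$. Suppose that $\Gamma$ is $2J$-closed and has been explored for $r$ stages, with*
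$$\eta\,|\Gamma|\,|P|\,b^{2J}\to0.$$
*Suppose that at most $n^{1-2\delta}$ further edges and vertices have been revealed. Plant $P$. There is a procedure, called a probe, that reveals at most $n^{\delta+o(1)}$ edges and either fails or outputs an integer matrix $Y\in[-J,J]^{\partial\Gamma\times\partial P}$, with these properties.*

*(i) Each such $Y$ is output with conditional probability at least $(1-o(1))\,\mathbb P(X=Y)$, uniformly in $Y$.*

*(ii) If $Y$ is output, then $P$ is planted injectively on previously undiscovered vertices, and $\mathrm{dist}_G(x,y)=\ell+D_Y(x,y)$ for all $x\in\Gamma$ and $y\in P$.*

*Proof.* A *block* is the set of positions at depth $r$ below one position at depth $r-J$. Either all or none of its positions are $J$-clean. A block is *available* if it is $J$-clean and none of its outward half-edges has been matched yet.

**The procedure.** Reveal the planted copy of $P$. From every $e\in\partial P$ grow a tree for $T=\ell+J-r$ stages. A step that reaches an available block is a *hit*, and we do not continue from it. Afterwards grow trees of depth $2J$ from the remaining outward half-edges of all blocks that were hit.

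The probe fails unless the root is undiscovered and every step other than a hit reaches an undiscovered vertex. If the tree of $e$ first hits the branch of $g$ in stage $a$, put $Y_{g,e}=a+r-\ell$. The probe also fails unless all $Y_{g,e}$ are defined and lie in $[-J,J]$. Since $b^T=n^{\delta+o(1)}$, the number of revealed edges is as claimed.

**Proof of (ii).** The hits provide walks showing that $\mathrm{dist}_G\le\ell+D_Y$. Conversely, take a shortest path from $y$ to $x$. Suppose that it first leaves $P$ through $e$, and last enters $\Gamma$ from outside through $g$. It suffices to show that the part from $e$ to $g$ has length at least $\ell+Y_{g,e}$.

This part begins by descending the tree of $e$. If it reaches depth $T$ without a hit, its length exceeds $T+r=\ell+J$. If it uses a hit on the branch of $g$ in stage $a$, its length is at least $a+r\ge\ell+Y_{g,e}$.

Otherwise it uses a hit on another branch, in a stage $a\ge\ell-J-r$. It is then enough to show that at least $r+2J$ steps remain. Say that the path next climbs exactly $i\ge0$ steps towards $\Gamma$.

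- If $i<J$, it must leave the block through one of the trees of depth $2J$. At the end of that tree it is at distance more than $r$ from $\Gamma$.
- If $J\le i<r$, cleanness forces it to descend $J$ steps next. It therefore needs at least $i+J+(r-i+J)=r+2J$ steps.
- If $i=r$, it reaches $\Gamma$ through a half-edge other than $g$. It must then traverse an ear, whose length exceeds $2J$.

**Proof of (i).** Put $\mu=b^r/(dn)$ and $q=|\partial\Gamma|$; we may assume $q\ge1$. Each revealed edge makes at most two blocks unavailable. So by (3), a step of the first phase hits any given branch with conditional probability at least $(1-\alpha)\mu$, where $\alpha=O(\eta b^J+n^{-\delta/2})$. Discovered vertices carry at most $qb^r+O(n^{1-2\delta})$ unmatched half-edges. So any step reaches an undiscovered vertex with conditional probability at least $1-(1+n^{-\delta/2})q\mu$.

We compare this with a Poisson experiment. Take the complete trees of depth $T$ grown from $\partial P$, with $V$ edges in total. On every edge put, for every $g$, an independent $\mathrm{Poisson}(\mu)$ number of marks of type $g$. Define $Y^*$ from the marks as $Y$ was defined from the hits. For $-J-1\le i\le J$,
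$$\mathbb P(Y^*_{g,e}>i)=\exp\Big(-\mu\,\frac{b^{\ell+i-r}-1}{b-1}\Big)=e^{\mu/(b-1)}\,\mathbb P(X_{g,e}>i).$$
Hence $\mathbb P(Y^*=Y)\ge\mathbb P(X=Y)$.

Let $B=|\Gamma||P|b^J=n^{o(1)}$. Then $q\mu V=O(B)$ and $\alpha B\to0$. Choose $\omega\to\infty$ with $\omega\le\log n$ and $\alpha\omega B\to0$.

Given $Y^*=Y$, the number of marks of each type in each stage of each tree is zero, Poisson, or Poisson conditioned to be positive. The last case occurs once for each pair $(g,e)$, so the expected total is $O(B)$. The marks are placed uniformly within their stages, and these stages have $n^{\delta-o(1)}$ edges. Thus, with conditional probability $1-o(1)$, there are at most $\omega B$ marks and no two lie on a common root-to-leaf path.

Fix such a configuration, with $t$ marks. Its probability is $\mu^te^{-q\mu V}$. The probe makes exactly these hits, and otherwise reaches only undiscovered vertices, with probability at least
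$$(1-o(1))\big((1-\alpha)\mu\big)^t\big(1-(1+n^{-\delta/2})q\mu\big)^{V+n^{o(1)}}=(1-o(1))\,\mu^te^{-q\mu V}.$$
It then outputs $Y$. Summing over the configurations proves (i). ∎

## 4. Step A: Sensor sets with likely ties do not resolve

In Sections 4 and 5, put $R=\lceil\sqrt{\log n}\,\rceil$ and $J_1=\lceil(\log\log n)^2\rceil$.

**Definition 4.1 (Weak pairs).** Let $|\Gamma|\le\log^2n$ and $S\subseteq V(\Gamma)$. Let $\mathcal E_j(\Gamma,S)$ be the event that the $j$-layers on $\Gamma$ tie at every vertex of $S$ and all their finite entries lie in $[-J_1,J_1]$. The pair $(\Gamma,S)$ is *$\varepsilon$-weak* if
$$\mathbb P(\mathcal E_\infty)\ge n^{-2+\varepsilon},\qquad\text{or}\qquad\mathbb P(\mathcal E_j)\ge n^{-1+\varepsilon/2}\ \text{ for some }j\le\log\log n.$$

Weakness depends only on $(\Gamma,S)$, and not on the rest of $G$.

**Lemma 4.2.** *Fix $\varepsilon\in(0,1)$. Whp there is no $\varepsilon$-weak pair $(\Gamma,S)$ such that $\Gamma$ is an $R$-closed subgraph of $G$ and $S$ is threshold-$k$ resolving.*

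*Proof.* There are $\exp(O(\log^3n))$ possible pairs. Fix a weak one and condition on $\Gamma\subset G$. Put $\delta=\varepsilon/16$ and $J=2J_1$, and explore for $r$ stages, with $r$ as in Lemma 3.6. This reveals whether $\Gamma$ is $R$-closed, and we may assume that it is. By Lemma 3.5(ii), after excluding probability $\exp(-\log^4n)$, we have $\eta\le\exp(-\Omega(\sqrt{\log n}))$. Lemma 3.6 then applies to each of $n_0=\lfloor n^{1-4\delta}\rfloor$ successive probes.

Let $j$ witness weakness, and realise the layers through a matrix $X$ as in Claim 3.3. Condition on values of the layers in $[-J_1,J_1]$. An entry of $X$ above $J_1$ does not attain the minimum of its group. Hence the conditional probability that $X_{g,e}>J$ is at most $\mathbb P(X_{g,e}>J)/\mathbb P(X_{g,e}>J_1)\le1/n$. Every entry is also at least $-J$. So, given $\mathcal E_j$, all entries lie in $[-J,J]$ with probability $1-o(1)$.

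**Case 1: $j<\infty$.** Probe with a path of length $j$. By Lemma 3.6 and Claim 3.3, each probe finds an unresolved pair with conditional probability at least $\frac12n^{-1+\varepsilon/2}$. None does so with probability $\exp(-\Omega(n^{\varepsilon/4}))$.

**Case 2: $j=\infty$.** Probe with a single vertex. For a vector $y$ indexed by $S$, let $2\pi(y)$ be the probability that the matrix of a single vertex has entries in $[-J,J]$ and that its ideal distances to $S$, truncated at $\kappa_n+1$, equal $y$. Then $\|\pi\|_2^2\ge\frac18n^{-2+\varepsilon}$.

Each probe produces $y$ with conditional probability at least $\pi(y)$. By randomly discarding outcomes, we obtain $n_0$ independent trials, each producing $y$ with probability exactly $\pi(y)$. A repeated vector gives an unresolved pair.

Put $x_y=n_0\pi(y)/2$, so that $\|x\|_2=\Omega(n^{\varepsilon/4})$. A $\mathrm{Poisson}(n_0/2)$ variable is at most $n_0$ with probability at least $1/2$. Comparing with that many trials, the probability of no repetition is at most
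$$2\prod_y(1+x_y)e^{-x_y}\le2\exp\Big(-\sum_y\frac{x_y^2}{2(1+\|x\|_2)}\Big)=\exp(-\Omega(n^{\varepsilon/4})).$$
A union bound over the pairs completes the proof. ∎

## 5. Step B: Cutting a sensor set into clusters

Fix $\varepsilon\in(0,1)$, write $h=h(\theta,\kappa)$, and let $m=\lfloor(1-\varepsilon)\log n/h\rfloor$. Proposition 2.5, whose proof is independent of this section, gives $m=\Theta(\log n)$.

**Lemma 5.1.** *Whp every set $S$ of $m$ vertices lies in an $R$-closed subgraph $\Gamma$ such that $(\Gamma,S)$ is $\varepsilon$-weak.*

The proof uses the following construction, which has integer parameters $K\ge2$ and $L\ge1$.

**Definition 5.2 (Closing and cutting).** Start from the edgeless graph on $S$, and add ears of length at most $R$ as long as possible. Call the result $\Gamma$. Its *nodes* are the vertices of $S$ and the end vertices of the ears. All other vertices have degree two, so $\Gamma$ splits into *segments* between nodes. A segment is *long* if its length exceeds $6L$, and *short* otherwise. Delete edges in three rounds.

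1. From each long segment delete one edge whose endpoints are at least $3L$ steps from both ends of the segment.
2. Delete a minimal set of edges so that a forest remains.
3. While some tree has more than $dK$ nodes, delete an edge that detaches a subtree with between $K$ and $dK$ nodes.

The edges deleted in round 1, and their half-edges, are *cheap*. Those of rounds 2 and 3 are *costly*. The remaining trees are the *pieces*. A *terminal* is a vertex of $S$ or an endpoint of a costly edge. Regard each piece as a subtree of $\mathbb T$, and let $\sigma$ be the pattern formed by the nonempty terminal sets of the pieces.

To find the edge in round 3, root the tree at a leaf and take a lowest vertex whose subtree has at least $K$ nodes. After round 1, the remains of the long segments are pendant paths leading to no node. Hence all costly edges lie in short segments, and
$$\mathrm{dist}_\Gamma(e,z)\ge3L\quad\text{for every cheap half-edge }e\text{ and every terminal }z.\tag{4}$$

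### 5.1. Properties of the cutting and their consequences

**Lemma 5.3 (Properties of the cutting).** *For all $K$ and $j_0$ there is an $L$ such that whp the following hold for every set $S$ of size $m$.*

*(i) $|\Gamma|\le\log^2n$ and $|\sigma|\le(1+12/K)m$, and each cluster of $\sigma$ has at most $2d^2K$ vertices.*

*(ii) For $j\in\{1,\dots,j_0,\infty\}$,*
$$\mathbb P(\mathcal E_j(\Gamma,S))\ge c_j(\sigma)\exp\Big(-O\Big(\frac{m\log K}{K}\Big)\Big),$$
*with an implied constant independent of $K$, $L$ and $j_0$.*

*Proof of Lemma 5.1 subject to Lemma 5.3.* Take $K$ large. By Claim 3.1, there is a $j_0$ such that $c_j(C)\le e^{1/K}c_\infty(C)$ whenever $j>j_0$ and $|C|\le2d^2K$. Apply Lemma 5.3. Since $I(\sigma)\le h|\sigma|$, either
$$c_j(\sigma)\ge e^{-h|\sigma|}\ \text{ for some }j\le j_0,\qquad\text{or}\qquad c_\infty(\sigma)\ge e^{-2h|\sigma|-|\sigma|/K}.$$
We have $h|\sigma|\le(1+12/K)(1-\varepsilon)\log n$. For $K$ large in terms of $\varepsilon$, part (ii) therefore shows that $(\Gamma,S)$ is $\varepsilon$-weak. By construction $\Gamma$ is $R$-closed. ∎

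### 5.2. Preliminaries to treating the cutting

**Claim 5.4 (Small subgraphs are sparse).** *Let $\xi=(\log n)^{-2/3}$, and fix a constant $c$. Whp:*

*(i) every subgraph with $v\le\log^3n$ vertices has at most $(1+\xi)v$ edges;*

*(ii) every set $U$ of at most $\log^2n$ vertices has a closed neighbourhood of size at least $\frac32|U|$;*

*(iii) every subgraph with at most $c\log n$ vertices has cycle rank $o(\log n)$.*

*Proof.* The expected number of subgraphs with $v$ vertices and $\lfloor(1+\xi)v\rfloor+1$ edges is at most $(n^{-\xi}(dv)^6)^v$. Summing over $v$ proves (i).

By (i), at least $(d-1-\xi)|U|$ edges meet $U$. They all lie in its closed neighbourhood, so a second use of (i) gives (ii).

For (iii), by (i) a component with $v$ vertices has cycle rank at most $\xi v+1$. It thus suffices to show that $o(\log n)$ components contain a cycle. Only $o(\log n)$ components have more than $\sqrt{\log\log n}$ vertices. The expected number of cycles of length at most $i$ in $G$ is $O(b^i)$ for $i\le\sqrt{\log\log n}$, so whp only $o(\log n)$ smaller components contain a cycle. ∎

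### 5.3. Proof that the cutting works

*Proof of Lemma 5.3.* Assume the conclusions of Claim 5.4.

**Proof of (i).** Adding an ear increases the number of edges minus the number of vertices by one. After $2m$ ears this difference would be $m$, on at most $m+2mR$ vertices. As $\xi R\to0$, this contradicts Claim 5.4(i). Hence $|\Gamma|\le\log^2n$, and there are at most $5m$ nodes.

The short segments cover $O(Lm)$ vertices, so round 2 deletes $o(m)$ edges. Round 3 deletes at most $5m/K$ edges. Thus there are at most $12m/K$ costly half-edges, which gives the bound on $|\sigma|$. Each piece contains a node or a terminal, so there are $O(m)$ pieces.

A piece has at most $dK$ nodes. If it has a node, each of its cheap or costly half-edges is reached along a segment from a different half-edge at one of its nodes. If it has none, it has two such half-edges. So a piece has at most $d^2K$ cheap or costly half-edges, and at most $2d^2K$ terminals.

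**Proof of (ii).** Extend the $j$-layers $A,A',Z$ by independent entries, of the same laws, on all cheap and costly half-edges. On each piece they define fields $f,f',f''$ as in Definition 2.3, with $\theta_n$ in place of $\theta$. Different pieces are independent. We first define a good event for each piece, and then use these events to produce a tie on $\Gamma$.

*A good event for each piece.* Let $\Pi$ be a piece with terminal set $C$ and with $\beta$ costly half-edges. Put $c_j(\emptyset)=1$. Let $E_\Pi$ be the event that:

- (a) $f\wedge f''\wedge(\kappa_n+1)=f'\wedge f''\wedge(\kappa_n+1)$ on $C$;
- (b) $A_e=A'_e$ for every costly $e\in\partial\Pi$;
- (c) the fields lie in $[-L,L]$ at the terminals and at the vertices of the cheap half-edges;
- (d) all entries on $\partial\Pi$ lie in $[-J_1/2,J_1/2]$.

If $\zeta_j=0$, the third layer is ignored in (c) and (d).

By (2) and Claim 3.1, there is a $W=O(K^2)$ such that, with probability at least $c_j(C)/2$, condition (a) holds and all costly entries of $A$ and $A'$ lie in $[-W,W]$. Given $Z$, let $\pi(y,a)$ be the conditional probability that the left side of (a) equals $y$ and that the costly entries of $A$ form the vector $a$. Sum over $a\in[-W,W]^\beta$ only. By Cauchy–Schwarz, (a) and (b) hold together with probability at least
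$$\mathbb E\sum_{y,a}\pi(y,a)^2\ge(2W+1)^{-\beta}\,\mathbb E\sum_y\Big(\sum_a\pi(y,a)\Big)^2\ge\frac{c_j(C)}{2(2W+1)^\beta}.$$
If $\beta=0$, that probability is simply $c_j(C)+o(1)$.

Condition (c) fails with probability $O_{j_0}(Kb^{-L})$, and (d) fails with probability $o(1)$. By Claim 3.1(i), we can therefore choose $L=L(K,j_0)$ so that
$$\mathbb P(E_\Pi)\ge e^{-1/K}(4W+2)^{-\beta}c_j(C)$$
for all large $n$. Multiplying over the pieces,
$$\mathbb P\Big(\bigcap_\Pi E_\Pi\Big)\ge c_j(\sigma)\exp(-O(m\log K/K)).\tag{5}$$

*Moving the costly entries to $\partial\Gamma$.* For a costly half-edge $e$, let $g(e)$ be a member of $\partial\Gamma$ nearest to $e$ in $\Gamma$, and let $\rho_e$ be their distance.

Let $U_i$ be the set of vertices of $\Gamma$ at $\Gamma$-distance at least $i$ from $\partial\Gamma$. Vertices of $U_1$ have degree $d$ in $\Gamma$, so they are nodes. For $i\ge1$, the closed neighbourhood of $U_{i+1}$ in $G$ lies in $U_i$. Claim 5.4(ii) gives $|U_i|\le5m(2/3)^{i-1}$. Hence every $\rho_e$ is finite and $O(\log\log n)$, and
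$$\sum_e\rho_e\le\sum_{i\ge1}\min\big\{12m/K,\ 5dm(2/3)^{i-1}\big\}=O(m\log K/K).\tag{6}$$

For $g\in\partial\Gamma$ put
$$\widetilde A_g=A_g\wedge\min_{e:\,g(e)=g}(A_e-\rho_e),$$
and define $\widetilde A'$ and $\widetilde Z$ likewise. These entries are independent. By (1), their intensities are those of the $j$-layers multiplied by $a_g=1+\sum_{e:\,g(e)=g}b^{\rho_e}$. By (2) and (6), their joint mass function exceeds that of the $j$-layers by a factor of at most
$$\prod_ga_g^3\le\prod_e(1+b^{\rho_e})^3=\exp(O(m\log K/K)).$$
In view of (5), it remains to show that $\widetilde A,\widetilde A',\widetilde Z$ satisfy $\mathcal E_j(\Gamma,S)$ on $\bigcap_\Pi E_\Pi$. Their finite entries lie in $[-J_1,J_1]$ by (d).

*The new layers tie on $S$.* We claim that for $s\in S$,
$$F_{\widetilde A}(s)=\min_{z\text{ terminal}}\big(f(z)+\mathrm{dist}_\Gamma(z,s)\big)\ \wedge\ \min_{e\text{ costly}}\big(A_e-\rho_e+\mathrm{dist}_\Gamma(g(e),s)\big).\tag{7}$$

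For "$\le$", only the first minimum needs an argument. By (c) and (4), a cheap half-edge contributes at least $2L$ to the minimum defining $f(z)$, whereas $f(z)\le L$. So $f(z)$ is attained at a half-edge $e$ that is costly or belongs to $\partial\Gamma$. In both cases
$$F_{\widetilde A}(s)\le A_e+\mathrm{dist}_\Gamma(e,s)\le f(z)+\mathrm{dist}_\Gamma(z,s).$$

For "$\ge$", take $g\in\partial\Gamma$ and a shortest path in $\Gamma$ from $g$ to $s$. We bound $A_g+\mathrm{dist}_\Gamma(g,s)$ from below.

- If the path stays in one piece, the sum is at least $f(s)$.
- If the path first leaves its piece by a costly edge, at a terminal $z$, the sum is at least $f(z)+\mathrm{dist}_\Gamma(z,s)$.
- If it first leaves by a cheap edge, the sum is at least $-L+3L>f(s)$.

This proves (7), and the same identity holds for the other two layers.

Consequently $F_{\widetilde A}(s)\wedge F_{\widetilde Z}(s)\wedge(\kappa_n+1)$ is a function of the values of $f\wedge f''\wedge(\kappa_n+1)$ at the terminals and of the costly entries of $A$ and $Z$. By (a) and (b), these data do not change when $A$ is replaced by $A'$. So the layers tie at $s$. ∎

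## 6. Step C: Planting a nearly optimal pattern

Let $R_0\to\infty$ be integers with $R_0\le\sqrt{\log\log n}$. Call a vertex *ordinary* if its ball of radius $2R_0$ contains no cycle. The expected number of other vertices is $b^{O(R_0)}$, so whp there are $o(\log n)$ of them.

For distinct ordinary $u,v$, let $\Gamma_{uv}$ be the shortest path between them if its length is at most $R_0$. Otherwise let it consist of the two isolated vertices $u,v$. In both cases $\Gamma_{uv}$ is $R_0$-closed, since a short ear would give a cycle within distance $2R_0$ of $u$ or $v$.

**Lemma 6.1.** *For every pattern $\sigma$ with $I(\sigma)>0$ and every $\varepsilon>0$, whp*
$$\mathrm{Tmd}_k(G)\le(1+2\varepsilon)\frac{|\sigma|}{I(\sigma)}\log n.$$

*Proof.* Let $M=\lceil(1+\varepsilon)\log n/I(\sigma)\rceil$. For each cluster $C\in\sigma$, fix a finite rooted subtree containing it. Plant $M$ independent copies of this tree, and put sensors on the images of $C$.

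Fix a potential subgraph $\Gamma$ that is a path of length $j\le R_0$ or $j=\infty$, and condition on $\Gamma\subset G$. Explore as in Lemma 3.6, with $\delta=1/5$. By Lemma 3.5(i), apart from probability $o(n^{-2})$, either $\Gamma$ is not $R_0$-closed or $\eta=O(b^{-R_0/2})$.

Suppose that $\Gamma$ is $R_0$-closed and has this defect. Then Lemma 3.6 applies with $J=\lfloor R_0/10\rfloor$ to each planted copy in turn. The matrix $X$ has $O(R_0)$ entries, so by (2) they lie in $[-J,J]$ with probability $1-o(1)$. Use Claim 3.3 with the roles of $\Gamma$ and $P$ exchanged, and then Claim 3.1(iii). A copy of $C$ fails to resolve the ends of $\Gamma$ with conditional probability at most $c_j(C)+o(1)$, even if we count a failed probe as a failure to resolve.

By Claim 3.1(i), all copies fail with probability at most $c_j(\sigma)^Mn^{o(1)}$. This is at most $n^{-2-2\varepsilon+o(1)}$ for $j=\infty$, and at most $n^{-1-\varepsilon+o(1)}$ otherwise. There are fewer than $n^2$ pairs of vertices, and the expected number of paths of length at most $R_0$ is $n^{1+o(1)}$. So whp all pairs of ordinary vertices are resolved.

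Make every non-ordinary vertex a sensor. Now all pairs are resolved, so at most one vertex is unmeasured. Add it as well. ∎

*Proof of Theorem 1.1(ii).* By Lemmas 4.2 and 5.1, whp no set of $\lfloor(1-\varepsilon)\log n/h\rfloor$ vertices is threshold-$k$ resolving, and hence no smaller set is. Lemma 6.1, with $I(\sigma)/|\sigma|$ close to $h$, gives the matching upper bound. ∎

## 7. The value of the constant

*Proof of Proposition 2.5.* By Jensen's inequality, $-\log c_\infty(\sigma)$ is at most the Shannon entropy of the truncated fields on $\sigma$. By subadditivity this is at most $|\sigma|H_1$. Thus $h\le H_1/2$.

For the lower bound take a single vertex, for which $c_\infty=Q$. We must show that $c_j\le\sqrt Q$ for finite $j$. With $x_i=\theta b^i$, (2) gives
$$1-c_j=2\sum_{i\le\kappa}p_{\tau_j\theta}(i)\,e^{-(\tau_j+\zeta_j)x_i}\ \ge\ 2\tau_j\sum_{i\le\kappa}p_\theta(i)\,e^{-x_i}=\tau_j(1-Q).\tag{8}$$
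If $Q\ge1/4$, this suffices, because $\tau_j\ge2/3$.

In general, choose $i$ with $1/(5b)<x_i\le1/5$. The five values $i+1,\dots,i+5$ have $\mathcal G(\theta)$-mass at least $e^{-1/5}-e^{-16/5}>0.77$. Truncation only increases $Q$, so $Q>0.77^2/5>1/9$. It is therefore enough to prove $1-c_j\ge\frac34(1-Q)$. By (8), the only remaining case is $d=3$, $j\le2$ and $Q<1/4$.

In this case $\tau_j=2/3$ and $\zeta_j\le1/6$. The terms of the second sum in (8) are $w(x_i)$, where $w(x)=e^{-3x/2}(1-e^{-x/2})$. The terms of the first are at least
$$e^{-3x_i/2}(e^{x_i/3}-1)\ge\Big(\frac34+\frac5{18}(x_i-0.3)\Big)w(x_i),$$
by $e^y-1\ge y+y^2/2$ and $1-e^{-y}\le y/(1+y/2)$. So we need $\sum_{i\le\kappa}(x_i-0.3)w(x_i)\ge0$.

Since $w(x)\le x/2$ and $x_{i-1}=x_i/2$, the negative terms have total size at most $\max_y(0.3y-\frac23y^2)<0.034$. Since $Q<1/4$, we have $x_\kappa>\log2$, so some $i\le\kappa$ has $x_i\in(\log2,2\log2]$. On that interval $(x-0.3)w(x)$ is log-concave, and it exceeds $0.04$ at both ends. Hence the sum is positive. ∎

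*Proof of Corollary 2.4.* Shifting all fields by one shows that $h(b\theta,\infty)=h(\theta,\infty)$. So
$$\varphi_d(x)=1\Big/h\Big(\frac{d\,b^{-x}}{d-2},\infty\Big)$$
is $1$-periodic.

For continuity, let $x_i\to x$. Each $x_i$ is a limit modulo $1$ of $\log_bn$ along some sequence of even $n$. By Theorem 1.1(ii), we can choose even $n_i\to\infty$ such that $\log_bn_i$ is within $1/i$ of $x_i$ modulo $1$, and such that $\mathrm{Tmd}_\infty/\log n_i$ is within $1/i$ of $\varphi_d(x_i)$ with probability at least $1-1/i$. Applying the theorem along $(n_i)$ gives $\varphi_d(x_i)\to\varphi_d(x)$. The asymptotic formula now follows by passing to subsequences.

Finally let $d\to\infty$. At $\theta=1$ we have $Q\to e^{-2}+(1-e^{-1})^2<1$, while at $\theta=\sqrt b$ we have $H_1\to0$. By Proposition 2.5, $\min\varphi_d$ stays bounded and $\max\varphi_d\to\infty$. ∎

*Proof of Proposition 2.6.* Let $\Gamma$ be the edgeless graph on the set $S$ of random sensors. Whp the sensors are distinct and the first $R$ stages of the exploration contain no clash, so $\Gamma$ is $R$-closed. By independence,
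$$\mathbb P(\mathcal E_\infty(\Gamma,S))=(Q+o(1))^{|S|}=n^{-2+\varepsilon+o(1)}.$$
The pair is $\varepsilon/2$-weak, and Lemma 4.2 proves the first statement.

For the second, let $(\theta,\kappa)=(1,\infty)$ and $p=e^{-1}$, and let $C$ consist of two adjacent vertices. We compute up to errors $O(b^{-2})$.

At one vertex, the field equals $1$ with probability $p$ and equals $0$ with probability $1-p-1/b$. Its two values on $C$ differ by at most one. Both are at least $1$ with probability $e^{-2b/d}$, and both are at least $0$ with probability $e^{-2/d}$. Hence the joint law minus the product of its marginals equals
$$\frac{2p^2}b\ \text{ at }(1,1),\qquad\frac{p(1-2p)}b\ \text{ at }(1,0)\text{ and }(0,1),\qquad-\frac{2p(1-p)}b\ \text{ at }(0,0).$$
All other outcomes have total mass $O(1/b)$ under both laws. Summing squares gives
$$c_\infty(C)=Q^2-\frac{4p(1-2p)\big(p^2+(1-p)^2\big)}b+O(b^{-2}),$$
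which is less than $Q^2$ for large $d$.

By Claim 3.1(ii), $c_j(C)\le c_\infty(C)+8/d\le\sqrt{c_\infty(C)}$ for large $d$. Thus $h\ge-\frac14\log c_\infty(C)>H_2/2$. ∎

## 8. Sensors with a small measuring radius

Now let $N=N_k\to\infty$ with $N=o(n)$. The lower bound already follows from the requirement that every vertex be measured.

**Claim 8.1.** *Split a set of size $M$ into blocks of size $t$, and choose a uniform subset of size $\pi M$. Put $\nu=\pi^tM/t$ and let $\gamma\in(0,1)$. Except with probability $2e^{-\gamma^2\nu/2}$, the subset contains at least $(1-\gamma)\nu$ whole blocks.*

*Proof.* Choose the elements independently with probability $\pi$ instead. A binomial variable with integer mean has that mean as a median, so at most $\pi M$ elements are chosen with probability at least $1/2$. The bad event is decreasing, so this change at most halves its probability. Now apply the Chernoff bound. ∎

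*Proof of Theorem 1.1(i).* Fix $\varepsilon\in(0,1)$.

**Lower bound.** Let $m=\lfloor(1-\varepsilon)n\log N/N\rfloor$, fix a set $S$ of size $m$, and explore from it. After stage $a$, let $U_a$ be the number of undiscovered vertices and $M_a$ the number of unmatched half-edges. Put $\pi_a=dU_a/M_a$. Let $\gamma>0$ be a constant, small in terms of $\varepsilon$ and $d$.

The half-edges left after stage $a+1$ are those on edges whose endpoints were both undiscovered after stage $a$. Generate the remaining matching by putting the $M_a$ half-edges in random order and pairing consecutive ones. Claim 8.1 with $t=2$ gives $M_{a+1}\ge(1-\gamma)\pi_a\,dU_a$.

Given $M_{a+1}$, these half-edges form a uniform subset of the $dU_a$ half-edges at undiscovered vertices. A vertex stays undiscovered exactly when all its half-edges are in this subset. Claim 8.1 with $t=d$ then gives
$$U_{a+1}\ge(1-\gamma)^{d+1}\pi_a^dU_a,\qquad\pi_{a+1}\ge(1-\gamma)^d\pi_a^b.\tag{9}$$
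The total conditional probability of failure is at most $4\exp(-\Omega(\gamma^2\pi_a^dU_a))$.

Let $a_0$ be least with $mb^{a_0}/n\ge\sqrt\gamma$. Then $0<a_0<k$ for large $n$. After stage $a_0$, at most $3mb^{a_0}$ vertices are discovered, and they carry at most $dmb^{a_0}$ unmatched half-edges. Hence $U_{a_0}\ge n/2$ and $-\log\pi_{a_0}\le(1+O(\sqrt\gamma))mb^{a_0}/n$.

As long as (9) has held from stage $a_0$ on,
$$-\log\pi_a\le b^{a-a_0}(-\log\pi_{a_0}+2d\gamma)\le(1+O(\sqrt\gamma))\,\frac{mb^a}n.$$
We have $\gamma\le\sqrt\gamma\,mb^a/n$ for $a\ge a_0$, and $\sum_{a<k}db^a\le N$. So for $a_0\le a<k$, the first inequality in (9) gives
$$\log\frac n{\pi_a^dU_a}\le O(1)+(1+O(\sqrt\gamma))\frac{mN}n\le\Big(1-\frac\varepsilon2\Big)\log N.$$
By induction, $U_k>0$ except with probability $4k\exp(-\Omega(nN^{-1+\varepsilon/2}))$. There are only $\exp(O(n\log^2N/N))$ choices of $S$, and $k=O(\log N)$. Whp every choice therefore leaves a vertex unmeasured.

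**Upper bound.** We use random selection followed by alteration, as in the classical bound for dominating sets [1]. Let $R_0\to\infty$ as in Section 6, so slowly that also $R_0^2N=o(n)$ and $b^{R_0}=N^{o(1)}$. By Lemma 3.5(i) with $r=k$ and a union bound, whp $\Gamma_{uv}$ has defect $o(1)$ for all ordinary $u,v$. Fix such a graph, with $o(\log n)$ non-ordinary vertices.

A $0$-clean vertex has a unique shortest path to $\Gamma_{uv}$. If it has depth at most $k$ and its branch starts at $u$, it therefore measures $u$ and resolves $u,v$. The same holds with $u$ and $v$ exchanged. By (3), for ordinary vertices:

- a pair at distance more than $R_0$ is resolved by at least $(2-o(1))N$ vertices;
- any other pair is resolved by at least $(2b/d-o(1))N\ge N$ vertices;
- each vertex is measured by $(1-o(1))N$ vertices.

Select each vertex as a sensor independently with probability $\rho=(1+\varepsilon)\log N/N$. Call an ordinary vertex $u$ *bad* if it is unmeasured, or unresolved from another ordinary vertex.

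The probability that $u$ is unmeasured, or unresolved from an ordinary vertex within distance $R_0$, is at most $N^{-1-\varepsilon+o(1)}$. Suppose instead that $u$ is measured by a sensor $s$ and is unresolved from a more distant ordinary vertex $v$. Then $s$ measures $v$ too, and does not resolve the pair. There are at most $N^2$ choices of $(s,v)$, so this has probability at most
$$N^2\rho\,(1-\rho)^{(2-o(1))N}\le N^{-1-2\varepsilon+o(1)}.$$

The expected number of bad vertices is thus $o(n/N)$. Adding all bad and all non-ordinary vertices to the sensors gives a threshold-$k$ resolving set. Since $n\log N/N\ge\log n$, its expected size is $(1+\varepsilon+o(1))\,n\log N/N$. ∎
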